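\documentclass{amsart}
\usepackage{amssymb, amsmath, bm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}_2}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\bs}{\bm s}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Deciding which quadratic forms can be isolated]{Deciding which quadratic forms can be isolated from their proper subforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isolation of a positive definite integral quadratic form $f$ is a form that represents every proper subform of $f$ and does not represent $f$. Chan and Oh proved that every indecomposable form has an isolation. A decomposable form may or may not have one. We give a finite necessary and sufficient criterion for an arbitrary form. It shows that the existence of an isolation is decidable, and in each rank it bounds the least rank of an isolation by a polynomial in the discriminant. We then prove that the problem is NEXP-hard, already for sums of two indecomposable forms. Hence, unconditionally, no criterion for the existence of an isolation can be checked in polynomial time, even with the help of a certificate. We also construct forms whose subforms have one minimal universality criterion set of size one, while all the others are exponentially large.
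\end{abstract}
\maketitle

\section{Introduction}

In this article a quadratic form of rank $n$ is a polynomial
$$
f(x_1,\dots,x_n)=\sum_{i,j=1}^n f_{ij}x_ix_j
$$
whose Gram matrix $M_f=(f_{ij})$ is integral, symmetric and positive definite. A form $g$ is represented by $f$, or is a subform of $f$, if $M_g=T^tM_fT$ for an integral matrix $T$. The subform is proper if it is not equivalent to $f$. We are concerned with the following question.
\vskip 0.2cm
{\it For which $f$ does every form representing all proper subforms of $f$ represent $f$?}
\vskip 0.2cm
\noindent Such an $f$ is called {\it recoverable}. Otherwise $f$ is {\it irrecoverable}, and a form that represents all proper subforms of $f$ but not $f$ is an {\it isolation} of $f$. The least rank of an isolation is written $\Iso(f)$.

Elkies, Kane and Kominers \cite{ekk} found that $x^2+y^2+2z^2$ is recoverable. Oh \cite{oh} proved that the sum $I_n$ of $n$ squares is irrecoverable, computed $\Iso(I_2)$ and $\Iso(I_3)$, and showed that $\Iso(I_n)$ grows faster than linearly. Kim, Lee and Oh \cite{klo} showed that a recoverable binary form has the shape $a(x^2+4my^2)$, and that infinitely many of these forms are recoverable. The answer is delicate even here: $x^2+4y^2$ is recoverable and $2x^2+8y^2$ is not. Isolations of small rank are studied in \cite{jkkko}. The most general result is due to Chan and Oh \cite{co}, who proved that every indecomposable form is irrecoverable. For decomposable forms no criterion was available. As far as we know, it was not known whether the question is decidable, since it involves infinitely many subforms and competitors of unbounded rank.

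The question comes from the theory of criterion sets. A subset $\cS_0$ of a set $\cS$ of forms is an {\it $\cS$-universality criterion set} if every form representing all members of $\cS_0$ represents all members of $\cS$. Kim, Kim and Oh \cite{kko} proved that a finite one exists when the ranks in $\cS$ are bounded, without giving a bound for it. They asked for which $\cS$ the minimal criterion set is unique, and whether all minimal criterion sets have the same size. For the set $\cS_f$ of subforms of $f$, uniqueness holds exactly when $f$ is irrecoverable \cite{oh}.

We settle the question for arbitrary forms in the algorithmic sense, and we show that it has no simple answer.
\begin{itemize}
\item[(A)] A form of rank $n$ and discriminant $d$ is irrecoverable if and only if it can be isolated from its subforms of prime index at most $(8^{n^2}d)^{5^n}$. Hence recoverability is decidable, and $\Iso(f)\ll_n d^{(n+1)5^n}$ for every irrecoverable $f$ (Theorem \ref{finite}).
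\item[(B)] Irrecoverability is NEXP-hard, even for orthogonal sums of two indecomposable forms (Theorem \ref{main}). In particular, it is not in NP (Corollary \ref{time}).
\item[(C)] For every $\nu\ge2$ there is a recoverable form $f$ of rank $\nu^{O(1)}$ such that each minimal $\cS_f$-universality criterion set other than $\{f\}$ has at least $2^\nu/6$ elements (Theorem \ref{sizes}).
\end{itemize}
Here NEXP is the class of problems solvable in nondeterministic exponential time. The conclusion of (B) does not rest on any conjecture such as $\mathrm P\ne\mathrm{NP}$. It excludes every characterization of irrecoverable forms by the existence of a short, easily verified witness, such as a basis, a flag or a representation with prescribed properties. By the theorem of Chan and Oh, the number two in (B) is best possible.

The proof of (A) makes the method of \cite{kko} effective for the subforms of one form. For (B) and (C) we attach a form to each succinctly described Boolean formula, so that the form is irrecoverable exactly when the formula is satisfiable. Each of the exponentially many variables gives a subform of index $2$, and the position of this subform in an isolation determines a truth value. To control these positions we use lattices of which any two copies in an integral lattice are equal or orthogonal. Forced orthogonality of a similar kind, for root lattices of type $A$ with glue, underlies the lower bound in \cite[Section 4]{oh}.

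From now on we use the language of lattices, as in \cite{om}. A {\it $\z$-lattice} $L$ is always positive definite, with bilinear form $B$ satisfying $B(L,L)\subseteq\z$, and $Q(x)=B(x,x)$. Its dual is $L^\#$ and its discriminant is $dL$. We write $M\to L$ if $L$ represents $M$, and $L^{(a)}$ for $L$ with its form multiplied by $a$. A {\it character} of $L$ is a homomorphism $L\to\q/\z$.

\section{A finite criterion for isolations of $\z$-lattices}

Let $\ell$ be a $\z$-lattice of rank $n$, and put
$$
\mu=8^{n^2}d\ell,\qquad P=\mu^{5^n}.
$$
Every $\z$-lattice of rank $n$ has a Hermite reduced basis $x_1,\dots,x_n$. For such a basis,
\begin{equation}\label{hermite}
Q\Big(\sum_i a_ix_i\Big)=\sum_i h_i\Big(a_i+\sum_{j>i}c_{ij}a_j\Big)^2,\qquad |c_{ij}|\le\tfrac12,\quad h_{i+1}\ge\tfrac34h_i,
\end{equation}
and $Q(x_i)\le(4/3)^{i-1}h_i$. Multiplying these inequalities, we see that $\ell$ has a basis $y_1,\dots,y_n$ with $Q(y_i)\le\mu$ for all $i$.

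Fix a $\z$-lattice $U$, depending only on $n$, that represents all $\z$-lattices of rank at most $n$. One may take the orthogonal sum of a finite criterion set \cite{kko}. Put $U^*=U^{(\mu+1)}\perp U^{(\mu+2)}$.

\begin{lem}\label{descent}
Let $M$ be a sublattice of $\ell$ of prime index $p>P$. Then $M\to M'\perp U^*$ for some sublattice $M'$ of $\ell$ of prime index at most $P$.
\end{lem}

\begin{proof}
Choose a basis $x_1,\dots,x_n$ of $M$ as in \eqref{hermite}. The numbers $D_k=h_1\cdots h_k$ are positive integers, with $D_0=1$. If $h_{i+1}\le(\mu D_i)^4$ for all $i<k$, then $\mu D_k\le\mu^{5^k}$. Since $D_n=p^2d\ell>P$, there is a least $k<n$ with $h_{k+1}>(\mu D_k)^4$, and $D=D_k$ satisfies $\mu D\le P$.

Let $K=\z x_1+\dots+\z x_k$, which has discriminant $D$. Let $q$ be a prime divisor of $D+1$, so that $q\le2D\le P$. As $k<n$, some sublattice $M'$ of index $q$ in $\ell$ contains $K+q\ell$. Write $\pi$ for the orthogonal projection onto $\q K$, and $x^\perp=x-\pi x$. Since $\pi\ell\subseteq K^\#$, we have $D\pi\ell\subseteq K$.

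For $i>k$, the vector $(D+1)x_i-D\pi x_i$ lies in $M'$ and has projection $\pi x_i$. The vectors $qDy_j^\perp$ lie in $M'$ and span the orthogonal complement of $\q K$. Subtracting a suitable integral combination of them, we obtain $w_i\in M'$ with
$$
\pi w_i=\pi x_i,\qquad Q(w_i^\perp)^{1/2}\le\tfrac n2qD\sqrt\mu\le nD^2\sqrt\mu .
$$
Define a linear map $\phi:M\to M'$ by $\phi x_i=x_i$ for $i\le k$ and $\phi x_i=w_i$ for $i>k$. For $x=\sum a_ix_i$, the difference
$$
F(a)=Q(x)-Q(\phi x)=Q(x^\perp)-Q((\phi x)^\perp)
$$
is a quadratic form in $a=(a_{k+1},\dots,a_n)$ with integral Gram matrix.

Put $\|a\|=\sum_{i>k}|a_i|$ and $t_i=a_i+\sum_{j>i}c_{ij}a_j$. Back substitution gives $\|a\|\le2^n\max_{i>k}|t_i|$. Hence
$$
Q(x^\perp)=\sum_{i>k}h_it_i^2\ge8^{-n}h_{k+1}\|a\|^2\ge\mu^3D^4\|a\|^2,
$$
whereas $Q((\phi x)^\perp)\le n^2\mu D^4\|a\|^2$. Thus $F(a)\ge(\mu^3-n^2\mu)\|a\|^2$.

Let $F_2$ be the form whose Gram matrix is congruent to that of $F$ modulo $\mu+1$, with off-diagonal entries in $[0,\mu]$ and diagonal entries in $(n\mu,n\mu+\mu+1]$. It is diagonally dominant, hence positive definite. Since $\mu\ge8n^2$, for $a\ne0$ we have
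$$
(\mu+2)F_2(a)\le(n+1)(\mu+1)(\mu+2)\|a\|^2\le\tfrac12\mu^3\|a\|^2<F(a).
$$
Therefore $F=(\mu+1)F_1+(\mu+2)F_2$, where $F_1$ is also integral and positive definite. So $U^*$ represents $F$, and the lemma follows.
\end{proof}

\begin{thm}\label{finite}
The $\z$-lattice $\ell$ is irrecoverable if and only if some $\z$-lattice represents all sublattices of $\ell$ of prime index at most $P$ and does not represent $\ell$. In that case
$$
\Iso(\ell)\le nP^{n+1}+2\operatorname{rank}(U).
$$
There is an algorithm which decides whether a given $\z$-lattice is recoverable.
\end{thm}

\begin{proof}
The condition is clearly necessary. Let $M_1,\dots,M_t$ be the sublattices of prime index at most $P$, so that $t\le P^{n+1}$. Suppose that $L$ represents them but not $\ell$. We may assume that $L$ is generated by one copy of each $M_i$, so its rank is at most $nt$. Every proper sublattice of $\ell$ lies in one of prime index, and is therefore represented by $L\perp U^*$ by Lemma \ref{descent}. Since $\min(U^*)>\mu$, a representation $\ell\to L\perp U^*$ would send every $y_i$ into $L$. Hence $L\perp U^*$ is an isolation.

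The images in $L$ of fixed bases of $M_1,\dots,M_t$ have an integral positive semidefinite Gram matrix with prescribed diagonal blocks. By the Cauchy--Schwarz inequality there are finitely many such matrices. Conversely, each of them defines, modulo its radical, a $\z$-lattice representing every $M_i$. It remains to test whether one of these lattices fails to represent $\ell$, which is a finite computation.
\end{proof}

The next statement contains the irrecoverability of $I_n$ and of indecomposable lattices. It is a small extension of the theorem of Chan and Oh \cite{co}, for which we give a short proof. It shows that the difficulty in (B) comes from components that are not isometric.

\begin{prop}
An orthogonal sum of $m$ copies of an indecomposable $\z$-lattice $K$ is irrecoverable.
\end{prop}

\begin{proof}
The endomorphisms of $K$ that do not increase $Q$ and are not bijective form a finite semigroup $S$. An idempotent of $S$ is an orthogonal projection, so it is $0$. Hence every element of $S$ is nilpotent. A product of more than $|S|$ elements has two equal initial segments $w=wv$, so it vanishes.

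Let $(\sigma_1,\dots,\sigma_r)$ be a representation of $K$ by $K\perp\dots\perp K$. Then $\sum_wQ(wx)=Q(x)$, where $w$ runs over all words in the $\sigma_i$ of any fixed length. Thus some $\sigma_i$ is bijective. It is then an isometry, and the others vanish. So every copy of $K$ in $K\perp\dots\perp K$ is one of the summands.

Now let $\ell$ be the sum of $m$ copies of $K$, and let $M_1,\dots,M_t$ be as above. Each $M_i$ is the orthogonal sum of at most $m-1$ summands of $\ell$ and a lattice $M_i^\circ$ containing no summand. The orthogonal sum of $m-1$ copies of $K$ and all the $M_i^\circ$ represents every $M_i$, and it contains only $m-1$ copies of $K$. Apply Theorem \ref{finite}.
\end{proof}

\section{Rigid $\z$-lattices from binary codes}

For a linear code $\Gamma\subseteq\F^r$, Construction A \cite[Chapter 7]{cs} gives
$$
\Lambda(\Gamma)=\{x/\sqrt2: x\in\z^r,\ x\bmod2\in\Gamma\}.
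$$
Its dual is $\Lambda(\Gamma^\perp)$, so it is a $\z$-lattice when $\Gamma$ is self-orthogonal. A {\it partial permutation} is an $r\times r$ matrix over $\F$ with at most one nonzero entry in each row and each column.

\begin{lem}\label{codes}
Fix $k\ge1$. Given $m$, one can compute in time polynomial in $m$ an integer $r$ and self-orthogonal codes $\Gamma_\kappa\subset\widetilde\Gamma_\kappa\subset\F^r$ $(1\le\kappa\le m)$, with $\dim\widetilde\Gamma_\kappa/\Gamma_\kappa=k$, such that
\begin{itemize}
\item[(a)] every nonzero word of $\Gamma_\kappa^\perp$ has weight at least $5$;
\item[(b)] if $\beta\ne0$ is a partial permutation and $\beta\Gamma_\kappa\subseteq\Gamma_{\kappa'}^\perp$, then $\kappa=\kappa'$ and $\beta$ is the identity matrix $1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $q=\lceil c\sqrt{\log2m}\rceil$ with a large constant $c$, and let $r=400q$. We choose the codes one at a time, and require instead of (a) that
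\begin{itemize}
\item[(a$'$)] every nonzero word of $\Gamma_\kappa^\perp$ has weight greater than $10q$.
\end{itemize}
Equivalently, the projection of $\Gamma_\kappa$ to any $10q$ coordinates is surjective.

Let $N_0$ be spanned by $(1,\dots,1)$. For $1\le i\le b=100q$, choose $x_i$ uniformly at random in $N_{i-1}^\perp$, and put $N_i=N_{i-1}+\F x_i$. The code $\Gamma$ spanned by the $x_i$ is self-orthogonal. We show that with positive probability it can be added to the codes already chosen.

Given $x_1,\dots,x_i$, the next vector is orthogonal to a subspace $W$ with probability $2^{-\dim(W+N_i)/N_i}$. This dimension drops by at most one at each step. So, conditionally on $x_1,\dots,x_i$,
\begin{equation}\label{orth}
\Pr(W\subseteq\Gamma^\perp)\le2^{-w^2/2}\qquad\text{if }\dim(W+N_i)/N_i\ge w\text{ and }i+w\le b.
\end{equation}

Let $u\ne0$ have weight at most $10q$. The probability that $u\in N_b$ is at most $b2^b/2^{r-b}\le2^{-b}$. As long as $u\notin N_{i-1}$, the vector $x_i$ is orthogonal to $u$ with probability $\frac12$. Hence $\Pr(u\in\Gamma^\perp)\le2^{1-b}$. There are at most $(40e)^{10q}<2^{70q}$ such $u$, so (a$'$) fails with probability at most $2^{1-30q}$.

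Let $\Gamma'$ be an earlier code and $\beta\ne0$ a partial permutation. If $\beta$ has rank at most $10q$, then $\beta\Gamma'$ contains a word of weight one, and $\beta\Gamma'\subseteq\Gamma^\perp$ is excluded by (a$'$). Otherwise $\dim\beta\Gamma'\ge10q$, and by \eqref{orth} the inclusion has probability at most $2^{-q^2/2}$. Transposing $\beta$ covers the inclusion $\beta\Gamma\subseteq\Gamma'^\perp$.

It remains to consider $\beta\Gamma\subseteq\Gamma^\perp$ for $\beta\ne0,1$. This is equivalent to $(\beta+1)\Gamma\subseteq\Gamma^\perp$. Decomposing $\beta$ into cycles and paths, we see that $\beta+1$ is supported on the indices not fixed by $\beta$, and that its rank is at least half their number. So if $\beta$ or $\beta+1$ has rank less than $5q$, that matrix has at most $10q$ nonzero columns and at most $10q$ nonzero rows. The inclusion is then excluded by (a$'$).

Assume that both ranks are at least $5q$. Let $V_i$ be spanned by $N_i$ and $\beta x_1,\dots,\beta x_i$. For $i\le q$ we have $\dim V_i=\dim V_{i-1}+2$ unless one of $x_i$, $\beta x_i$, $(\beta+1)x_i$ lies in $V_{i-1}$. Given the earlier choices, each of these vectors is uniform on a space of dimension at least $4q$, and $\dim V_{i-1}<2q$. So this exception has probability at most $3\cdot2^{-2q}\le2^{-q}$. Outside an event of probability $2^{q-q^2/4}$ there are fewer than $q/4$ exceptions, and then $\dim V_q/N_q\ge q/2$. By \eqref{orth}, the inclusion has probability at most $2^{q-q^2/4}+2^{-q^2/8}$.

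There are at most $(r+1)^r$ partial permutations. The total probability of failure is thus at most
$$
2^{1-30q}+m(r+1)^r2^{1-q^2/8},
$$
which is less than $1$ if $c$ is large. Since $2^{r^2}$ is polynomial in $m$, exhaustive search finds the next code in polynomial time. Finally, $\Gamma_\kappa$ lies in a self-dual code, of dimension $2b\ge b+k$, and we choose $\widetilde\Gamma_\kappa$ between the two.
\end{proof}

We call the indices $\kappa$ {\it colours}, and put $R_\kappa=\Lambda(\Gamma_\kappa)$ and $\widetilde R_\kappa=\Lambda(\widetilde\Gamma_\kappa)$. By (a), the only nonzero vectors $x\in R_\kappa^\#$ with $Q(x)\le2$ are the roots $\pm\rho_i$, where $\rho_i$ is $\sqrt2$ times the $i$-th unit vector. Changing the signs of coordinates moves each vector of $\widetilde R_\kappa$ by an element of $R_\kappa$.

\begin{lem}\label{rigid}
Let $\sigma:R_\kappa\to L$ and $\sigma':R_{\kappa'}\to L$ be representations by a $\z$-lattice $L$. Then either their images are orthogonal, or $\kappa=\kappa'$ and $\sigma'$ is the composite of $\sigma$ with a change of signs.
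\end{lem}

\begin{proof}
The projection of $\sigma'\rho_j$ to $\q\sigma(R_\kappa)$ lies in $\sigma(R_\kappa)^\#$ and has norm at most $2$. So $\sigma'\rho_j$ is either orthogonal to $\sigma(R_\kappa)$ or equal to some $\pm\sigma\rho_i$. The pairs $(j,i)$ of the second kind define a partial permutation $\beta$. For $x/\sqrt2\in R_\kappa$ and $y/\sqrt2\in R_{\kappa'}$, the number
$$
B\big(\sigma(x/\sqrt2),\sigma'(y/\sqrt2)\big)=\tfrac12\sum_{(j,i)}\pm x_iy_j
$$
is an integer. Hence $\beta\Gamma_\kappa\subseteq\Gamma_{\kappa'}^\perp$, and we apply Lemma \ref{codes}(b).
\end{proof}

Let $E=\F^k$. For each $\kappa$, identify $E$ with the group of characters of $\widetilde R_\kappa$ that vanish on $R_\kappa$. For a finite set $I$ of {\it positions}, each position $\alpha$ having a colour $c(\alpha)$, let $R_I$ and $\widetilde R_I$ be the orthogonal sums of the $R_{c(\alpha)}$ and of the $\widetilde R_{c(\alpha)}$. The lattices between $R_I$ and $\widetilde R_I$ are the lattices
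$$
L(\cU)=\{x\in\widetilde R_I:u(x)=0\text{ for all }u\in\cU\},
$$
where $\cU$ is a subspace of $E^I$. The characters of $\widetilde R_I$ vanishing on $L(\cU)$ are exactly the elements of $\cU$.

A {\it placement} is an injection $f:I\to J$ that preserves colours. It induces a representation $\widetilde R_I\to\widetilde R_J$, also written $f$. A character $u=(u_\alpha)$ of $\widetilde R_J$ pulls back to $f^*u=(u_{f(\alpha)})_{\alpha\in I}$.

Now let $L$ be any $\z$-lattice. Let $J$ be the set of its sublattices isometric to some $R_\kappa$, and choose one isometry for each. By Lemma \ref{rigid} this identifies $R_J$ with a sublattice of $L$, and then $\widetilde R_J\subset\q L$. Define $\cD\subseteq E^J$ by $L\cap\widetilde R_J=L(\cD)$. If $L$ is itself of the form $\widetilde R_I$, the same lemma shows that $J=I$.

\begin{lem}\label{dictionary}
Every sublattice of $L$ isometric to $L(\cU)$ equals $f(L(\cU))$ for a placement $f:I\to J$. In particular, $L(\cU)\to L$ if and only if $f^*\cD\subseteq\cU$ for some placement $f$.
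\end{lem}

\begin{proof}
By Lemma \ref{rigid}, a representation of $L(\cU)$ agrees on $R_I$, and hence everywhere, with a change of signs followed by a placement. Changes of signs preserve $L(\cU)$. Finally, $f(L(\cU))\subseteq L(\cD)$ if and only if $f^*\cD\subseteq\cU$.
\end{proof}

\section{Isolations of the $\z$-lattice attached to a Boolean formula}

We identify truth values with elements of $\F$. The indices $j,l$ run over $\{1,2,3\}$ and are read modulo $3$. Let $\nu\ge1$ and $w\ge3\nu$, and let $\psi$ be a conjunction of clauses, with three literals each, in the coordinates of $\bs=(s_1,\dots,s_w)\in\F^w$. Write $\bs^{(j)}\in\F^\nu$ for the $j$-th block of $\nu$ coordinates of $\bs$.

These data describe a much longer formula $\Phi$. Its literals are the pairs $(j,x)$ with $x\in\F^\nu$. The negation of $(j,x)$ is $(j,\bar x)$, where $\bar x=x+(1,\dots,1)$, and a variable is a pair of opposite literals. We put
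\begin{equation}\label{Phi}
\Phi=\bigwedge_{\bs\text{ satisfies }\psi}\Big((1,\bs^{(1)})\vee(2,\bs^{(2)})\vee(3,\bs^{(3)})\Big).
\end{equation}

We shall construct a $\z$-lattice $H\perp Z$ along the following lines. For each variable, a sublattice of index $2$ cuts a part of $H$ into two halves, one for each literal. An isolation must contain one of these halves orthogonally to a fixed copy of $H$, and we call that literal false. The lattice $Z$ is designed so that it can be assembled from three halves when their literals form a clause of $\Phi$.

Let $G=\F^3$, $\epsilon=(1,0,0)$ and $\epsilon'=(0,1,0)$. We define a set $C$ of colours and affine maps $\pi_{\kappa,j}:\F^w\to G$ for $\kappa\in C$. The maps that are not listed are zero.
\begin{itemize}
\item For each $j$ and $0\le i\le\nu$ there is a colour $\kappa=\langle j,i\rangle$, called {\it private} to $j$. We put $\pi_{\kappa,j}(\bs)=\epsilon$ if $i=0$, and $\pi_{\kappa,j}(\bs)=\epsilon+\bs^{(j)}_i\epsilon'$ if $i\ge1$.
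\item For each $j$ and $1\le a\le w$ there is a colour $\kappa=[j,a]$, with $\pi_{\kappa,j}(\bs)=s_a\epsilon$ and $\pi_{\kappa,j+1}(\bs)=(1+s_a)\epsilon$.
\item For each clause of $\psi$ there is a colour $\kappa$, and $\pi_{\kappa,1}(\bs)$ is the vector of truth values of its three literals.
\end{itemize}
Apply Lemma \ref{codes} with these colours and $k=28$, and write
$$
E=\F\oplus\bigoplus_{j,l}G_{jl},
$$
where each $G_{jl}$ is a copy of $G$. The first summand is the {\it parity coordinate}. Let $\varphi_j:E\to\F$ be the first coordinate of the component in $G_{jj}$. For $g\in G$, define
$$
e_l(\kappa,j,g)=\begin{cases}0&\text{if $\kappa$ is a private colour and $l\ne j$},\\ g\in G_{jl}&\text{otherwise.}\end{cases}
$$

A {\it port} is a triple $(\kappa,j,g)$ in which $g$ is a nonzero value of $\pi_{\kappa,j}$. Its colour is $\kappa$. Let $A$ be a set containing one position for each port of colour $\langle j,i\rangle$ with $i\ge1$, and two positions, numbered $0$ and $1$, for each other port. Let $A_j\subset A$ be the set of positions whose colour is private to $j$. Define $h_l\in E^A$ by
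$$
(h_l)_\alpha=e_l(\text{the port of }\alpha),
$$
and let $\cH$ be the span of $h_1,h_2,h_3$. Note that
\begin{equation}\label{flag}
\varphi_j\Big(\sum_la_l(h_l)_\alpha\Big)=a_j\qquad\text{for all }\alpha\in A_j.
\end{equation}

We also regard $C$ as a set of positions, one of each colour. Let $\cZ\subseteq E^C$ be spanned by the words
$$
z_{j,l,\bs}=\big(e_l(\kappa,j,\pi_{\kappa,j}(\bs))\big)_{\kappa\in C}\qquad(\bs\in\F^w)
$$
and by the {\it parity words}, which have parity coordinate $1$ at two positions and are otherwise zero. Finally, put $I=A\sqcup C$, $\cU=\cH\oplus\cZ$, and
$$
H=L(\cH),\qquad Z=L(\cZ),\qquad \ell_\Phi=L(\cU)=H\perp Z.
$$

\begin{lem}\label{words}
\begin{itemize}
\item[(i)] Let $\bs_1,\bs_2,\bs_3\in\F^w$. Each $\kappa$ has exactly one $j$ with $\pi_{\kappa,j}(\bs_j)\ne0$ if and only if $\bs_1=\bs_2=\bs_3$ and this vector satisfies $\psi$.
\item[(ii)] No word of $\cZ$ is nonzero at exactly one position.
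\item[(iii)] For $u\in\cZ$, the number $\varphi_j(u_\kappa)$ is the same for all $\kappa$ private to $j$. It equals $1$ if and only if $u_{\langle j,0\rangle}\ne0$. In that case the $G_{jj}$-component of $u$ is $(\pi_{\kappa,j}(\bs))_\kappa$ for some $\bs$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), the condition always holds at a private colour. At $[j,a]$ it says that $\bs_j$ and $\bs_{j+1}$ have the same $a$-th coordinate. At the colour of a clause it says that $\bs_1$ satisfies the clause.

The $G_{jl}$-component of $u\in\cZ$ is $\sum_{\bs\in S}z_{j,l,\bs}$ for some set $S$. Since the maps $\pi_{\kappa,j}$ are affine, this sum is a linear function of $t=|S|\bmod2$ and $\sigma=\sum_{\bs\in S}\bs$. It equals $z_{j,l,\sigma}$ if $t=1$. Its values at $[j,a]$ and $[j-1,a]$ are $\sigma_a\epsilon$ and $(t+\sigma_a)\epsilon$. So it is nonzero at two or more positions unless $(t,\sigma)=0$. The parity component of $u$ has even weight. This proves (ii).

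At a colour private to $j$, only the $G_{jj}$-component of $u$ can be nonzero. Its first coordinate is $t$, and at $\langle j,0\rangle$ it equals $t\epsilon$. This proves (iii).
\end{proof}

\begin{lem}\label{indec}
The $\z$-lattices $H$ and $Z$ are indecomposable.
\end{lem}

\begin{proof}
Suppose that one of them is $N_1\perp N_2$. Its minimum is $2$, so each root lies in $N_1$ or $N_2$, and $N_1$ spans a coordinate subspace. For $x,y$ in one summand $R_\kappa$, the inner product of $y$ with the $N_1$-component of $x$ is an integer. Lemma \ref{codes}(b), applied to a diagonal $\beta$, shows that this summand lies in $N_1$ or in $N_2$. Let $T$ be the set of positions whose summands lie in $N_1$. Then $\cH$, respectively $\cZ$, is closed under multiplication by the indicator function $1_T$.

For $\cZ$, the parity words force $T=\emptyset$ or $T=C$. For $\cH$, we may assume that $T$ contains a position whose colour is not private. The values of $h_1,h_2,h_3$ at this position are linearly independent, so $1_Th_l=h_l$ for all $l$. Hence $T=A$.
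\end{proof}

For a literal $(j,x)$, let $X(j,x)\subset A_j$ consist of the $\nu$ positions with ports
$$
(\langle j,i\rangle,\,j,\,\epsilon+x_i\epsilon')\qquad(1\le i\le\nu).
$$
Let $P(j,x)$ consist of $X(j,x)$ and, for each port $(\kappa,j,g)$ having two positions, the position numbered $x_1$. The sets $P(j,x)$ and $P(j,\bar x)$ are disjoint. For a variable $v=\{(j,x),(j,\bar x)\}$ with $x_1=0$, put
$$
y_v=1_{P(j,x)}h_j,\qquad M_v=L(\cU+\F y_v).
$$
By \eqref{flag} we have $y_v\notin\cH$, so $M_v$ has index $2$ in $\ell_\Phi$.

\begin{prop}\label{necessary}
If a $\z$-lattice $L$ represents $H$ and every $M_v$ but not $\ell_\Phi$, then $\Phi$ is satisfiable.
\end{prop}

\begin{proof}
Let $J$ and $\cD$ be attached to $L$ as in Lemma \ref{dictionary}. Fix a placement $f_0:A\to J$ with $f_0^*\cD\subseteq\cH$. Call a literal $(j,x)$ {\it available} if there is a placement $f:P(j,x)\to J\setminus f_0(A)$ such that each word of $f^*\cD$ is the restriction of a word of $\cH$.

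We first show that every variable $v=\{(j,x),(j,\bar x)\}$ has an available literal. There is a placement $f:I\to J$ with $f^*\cD\subseteq\cU+\F y_v$. On each of $P(j,x)$ and $P(j,\bar x)$, the words of $f^*\cD$ agree with words of $\cH$. Since $L$ does not represent $\ell_\Phi$, some $u\in\cD$ has $f^*u\in\cU+y_v$. Write $f_0^*u=\sum a_lh_l$. The coefficient of $h_j$ in $f^*u$ differs on the two sets. So on one of them, say $P$, we have
$$
f^*u=\sum_lb_lh_l\qquad\text{with }b_j\ne a_j.
$$
Suppose that $f(\alpha)=f_0(\alpha')$ for some $\alpha\in P$ and $\alpha'\in A$, with ports $(\kappa,j,g)$ and $(\kappa,j',g')$. Evaluating $u$ at this position gives
$$
\sum_lb_le_l(\kappa,j,g)=\sum_la_le_l(\kappa,j',g').
$$
If $j'=j$, the $G_{jj}$-components give $b_jg=a_jg'$, so $b_j=a_j$. If $j'\ne j$, then $\kappa$ is not private, and the components in $G_{jj}$ and $G_{j'j}$ give $b_j=0=a_j$. Both are impossible. Hence $f(P)$ misses $f_0(A)$, and the corresponding literal is available.

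For each variable, declare one available literal false and its negation true. Suppose that the clause of $\Phi$ indexed by $\bs$ is violated. Then there are placements $f_j$ of $P(j,\bs^{(j)})$, for $j=1,2,3$, as in the definition of availability. By Lemma \ref{words}(i), each $\kappa\in C$ has a unique $j$ with $\pi_{\kappa,j}(\bs)\ne0$. The port $(\kappa,j,\pi_{\kappa,j}(\bs))$ has one position in $P(j,\bs^{(j)})$. Let $f'(\kappa)$ be its image under $f_j$. The map $f':C\to J\setminus f_0(A)$ preserves colours, so it is injective. If $u\in\cD$ and $f_j^*u$ is the restriction of $\sum_lb_{jl}h_l$, then
$$
f'^*u=\sum_{j,l}b_{jl}z_{j,l,\bs}\in\cZ.
$$
Thus $f_0$ and $f'$ together give a representation of $\ell_\Phi$ by $L$, a contradiction.
\end{proof}

For the converse we must accommodate all sublattices of prime index, including those that do not contain $R_I$.

\begin{prop}\label{sufficient}
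Let $\cM$ be a finite set of sublattices of $\ell_\Phi$ of prime index. There is a set $\cV$ of at most $3|\cM|$ variables with the following property. If the clauses of $\Phi$ involving only variables in $\cV$ can be satisfied simultaneously, then some $\z$-lattice represents every member of $\cM$ but not $\ell_\Phi$.
\end{prop}

\begin{proof}
{\it Choice of characters.} For $M\in\cM$, choose a character $\chi^M=(\chi^M_\alpha)_{\alpha\in I}$ of $\widetilde R_I$ whose kernel meets $\ell_\Phi$ in $M$. If $Z\subseteq M$, choose it so that $\chi^M_\kappa=0$ for all $\kappa\in C$. Put
$$
Y_j^M=\{\alpha\in A_j:\chi^M_\alpha\in E\text{ and }\varphi_j(\chi^M_\alpha)=1\}.
$$
We are free to add $h_j$ to $\chi^M$. By \eqref{flag}, this replaces $Y_j^M$ by a set disjoint from it and leaves the other two sets unchanged. Suppose that the two choices of $Y_j^M$ contain sets $X(j,x)$ and $X(j,x')$, respectively. Then $x'=\bar x$, and so each choice contains only one such set. Whenever this happens, we put the variable $\{(j,x),(j,\bar x)\}$ into $\cV$.

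Fix an assignment on $\cV$ that satisfies the clauses in question. For each $M$ and $j$, take a choice of $Y_j^M$ containing no set $X(j,x)$ if there is one, and otherwise take the choice belonging to the false literal. Then
\begin{equation}\label{false}
X(j,x)\subseteq Y_j^M\quad\Longrightarrow\quad(j,x)\text{ is a false literal of a variable in }\cV.
\end{equation}
In particular, $Y_j^M\ne A_j$.

\smallskip
{\it The lattice.} We define placements $f_M$ of $I$, using new positions $(M,\alpha)$ of colour $c(\alpha)$. For $\alpha\in A$, put
$$
f_M(\alpha)=\alpha\ \text{ if }\chi^M_\alpha=0,\qquad f_M(\alpha)=(M,\alpha)\ \text{ if }\chi^M_\alpha\ne0.
$$
For $\kappa\in C$ put $f_M(\kappa)=(M,\kappa)$, with one exception. If $Z\subseteq M$, choose $\alpha_M\in A$ with $\chi^M_{\alpha_M}\ne0$, let $\kappa_M$ be its colour, and put $f_M(\kappa_M)=\alpha_M$. In either case $f_M$ is injective.

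Let $A_M=f_M(A)\setminus A$ and $C_M=f_M(C)\setminus A$. Let $J$ be the disjoint union of $A$ and all the sets $A_M$ and $C_M$. The $\z$-lattice
$$
L=\sum_{M\in\cM}f_M(M)\subseteq\widetilde R_J
$$
represents every member of $\cM$. Consider the following characters of $\widetilde R_J$.
\begin{itemize}
\item[(1)] The character $\lambda^M$ equal to $\chi^M_\alpha$ at each position $(M,\alpha)\in A_M\cup C_M$, and zero elsewhere. It is nonzero at every position of $A_M$.
\item[(2)] The parity words supported on two positions of the same $C_M$.
\item[(3)] The character $\hat h_l$ equal to $(h_l)_\alpha$ at $\alpha\in A$ and at each $(M,\alpha)\in A_M$, and equal to $u^M_\kappa$ at $(M,\kappa)\in C_M$. Here $u^M=0$ if $Z\not\subseteq M$. If $Z\subseteq M$, then $u^M$ is a word $z_{j,l,\bs}$ whose value at $\kappa_M$ is $(h_l)_{\alpha_M}$. Such a word exists by the definition of a port.
\end{itemize}
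We have $f_M^*\lambda^M=\chi^M$, and $f_{M'}^*\lambda^M=0$ for $M'\ne M$. The characters in (2) and (3) pull back into $\cU$ under every $f_M$. So all of these characters vanish on $L$.

Suppose that $L$ represents $\ell_\Phi$. By Lemma \ref{dictionary}, applied to $\widetilde R_J$, there is a placement $f:I\to J$ with $f(\ell_\Phi)\subseteq L$. Then $f^*$ sends all the characters (1)--(3) into $\cH\oplus\cZ$. We derive a contradiction in three steps.

\smallskip
{\it Step 1: $f(A)=A$.} The words of $\cH$ have parity coordinate zero. So, by (2), the set $f(A)$ meets no $C_M$. Suppose that it meets $A_M$. Then $f^*\lambda^M$ restricts to a nonzero word $\sum a_lh_l$ on $A$, say with $a_j=1$. By \eqref{flag}, $f$ maps $A_j$ injectively into $\{M\}\times Y_j^M$. This is impossible, as $Y_j^M\ne A_j$. Hence $f(A)\subseteq A$, and equality follows. In particular, $f(C)$ misses $A$.

\smallskip
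{\it Step 2: $f(C)$ meets no $C_M$.} If $f(C)$ meets $C_M$, then it contains $C_M$, by (2) and Lemma \ref{words}(ii). Thus $f(\kappa)=(M,\kappa)$ whenever $(M,\kappa)\in C_M$.

If $Z\not\subseteq M$, it follows that $f^*\lambda^M$ agrees with $\chi^M$ on $C$. But $\chi^M$ does not vanish on $Z$, so this restriction is not in $\cZ$.

If $Z\subseteq M$, consider the remaining position $f(\kappa_M)$. It is not in $A$. It is not in another $C_{M'}$, since $f(C)$ would then contain all of $C_{M'}$. So it lies in some $A_{M'}$. The character $\lambda^{M'}$ vanishes on $C_M$, even when $M'=M$. Hence $f^*\lambda^{M'}$ is nonzero at exactly one position of $C$, contrary to Lemma \ref{words}(ii).

\smallskip
{\it Step 3: $f$ gives a violated clause.} By Steps 1 and 2, for each $\kappa\in C$ we can write $f(\kappa)=(M(\kappa),\alpha(\kappa))\in A_{M(\kappa)}$. Let $(\kappa,j_\kappa,g_\kappa)$ be the port of $\alpha(\kappa)$. The $G_{jj}$-component of $f^*\hat h_j$ at $\kappa$ is $g_\kappa$ if $j_\kappa=j$, and is zero otherwise. It is nonzero at $\langle j,0\rangle$. By Lemma \ref{words}(iii), there are $\bs_1,\bs_2,\bs_3$ such that
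$$
\pi_{\kappa,j}(\bs_j)=\begin{cases}g_\kappa&\text{if }j=j_\kappa,\\0&\text{otherwise.}\end{cases}
$$
By Lemma \ref{words}(i), they are all equal to one vector $\bs$ satisfying $\psi$. The positions $\alpha(\langle j,i\rangle)$ with $1\le i\le\nu$ therefore form the set $X(j,\bs^{(j)})$.

Fix $j$ and let $M=M(\langle j,0\rangle)$. The restriction of $f^*\lambda^M$ to $C$ lies in $\cZ$ and is nonzero at $\langle j,0\rangle$. By Lemma \ref{words}(iii), $\varphi_j$ takes the value $1$ on it at every colour $\kappa$ private to $j$. So $M(\kappa)=M$ and $\alpha(\kappa)\in Y_j^M$ for all these $\kappa$. Hence $X(j,\bs^{(j)})\subseteq Y_j^M$. By \eqref{false}, the clause indexed by $\bs$ involves only variables in $\cV$, and all three of its literals are false. This contradicts the choice of the assignment.
\end{proof}

\begin{thm}\label{equivalence}
The $\z$-lattice $\ell_\Phi$ is irrecoverable if and only if $\Phi$ is satisfiable.
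\end{thm}

\begin{proof}
An isolation represents $H$ and every $M_v$, so Proposition \ref{necessary} applies to it. For the converse, apply Proposition \ref{sufficient} to the finite set of sublattices in Theorem \ref{finite}.
\end{proof}

\section{Exponential lower bounds}

An instance of {\sc Succinct 3SAT} is a Boolean circuit that describes a conjunction of clauses with three literals each. On input $i$, written in binary, it returns the signs and the binary names of the variables in the $i$-th clause. The problem is to decide whether this conjunction is satisfiable. It is NEXP-complete under polynomial time many-one reductions; see \cite{py} and \cite[Section 20.1]{pa}.

\begin{lem}\label{convert}
From an instance of {\sc Succinct 3SAT} one can compute, in polynomial time, data $(\nu,w,\psi)$ such that the formula \eqref{Phi} is satisfiable if and only if the instance is.
\end{lem}

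\begin{proof}
Let the names of the variables have $\nu-1$ bits. For a variable named $t$, take the literals $(j,(0,t))$, $j=1,2,3$, as three copies of it. In each clause, replace the variable of the $j$-th literal by its $j$-th copy. For each $t$, add the six clauses that exclude unequal values of the three copies. The new formula is satisfiable exactly when the old one is.

A circuit of polynomial size checks that $(1,x)\vee(2,x')\vee(3,x'')$ is a clause of the new formula, given the index of the clause as an extra input. Let $\bs$ consist of $x,x',x''$, this index, and the values of all gates. Let $\psi$ say that each gate is evaluated correctly and that the circuit accepts.
\end{proof}

\begin{thm}\label{main}
The problem of deciding whether a $\z$-lattice, given by a Gram matrix, is irrecoverable is NEXP-hard under polynomial time many-one reductions. This remains true for orthogonal sums of two indecomposable $\z$-lattices whose Gram matrices have entries bounded by the rank.
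\end{thm}

\begin{proof}
Given an instance of {\sc Succinct 3SAT}, form $\Phi$ by Lemma \ref{convert}. By Theorem \ref{equivalence}, the instance is satisfiable if and only if $\ell_\Phi$ is irrecoverable. By Lemma \ref{indec}, $\ell_\Phi$ has two indecomposable components.

The numbers of colours and positions are polynomial in the size of the instance, and Lemma \ref{codes} supplies the codes in polynomial time. As $z_{j,l,\bs}$ is affine in $\bs$, we need only $\bs=0$ and the unit vectors, together with the parity words, to span $\cZ$. Linear algebra over $\F$ now gives a code $\Gamma$ with $\ell_\Phi=\Lambda(\Gamma)$. A generator matrix of $\Gamma$ in reduced echelon form gives a basis of $\Lambda(\Gamma)$ consisting of roots and of vectors $x/\sqrt2$ with all $x_i\in\{0,1\}$. The entries of its Gram matrix are bounded by the rank.
\end{proof}

\begin{cor}\label{time}
There is a constant $c>0$ such that no algorithm, deterministic or nondeterministic, recognizes the irrecoverable $\z$-lattices in time $O(2^{N^c})$, where $N$ is the length of the input. In particular, irrecoverability is not in NP.
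\end{cor}

\begin{proof}
By the nondeterministic time hierarchy theorem \cite{sfm}, some language in NEXP cannot be recognized in nondeterministic time $O(2^n)$ on inputs of length $n$. By Theorem \ref{main} it reduces to irrecoverability in time $O(n^a)$ for some $a$. Take $c<1/a$.
\end{proof}

Thus the first question of Kim, Kim and Oh, on the uniqueness of the minimal criterion set, is decidable but intractable for the sets $\cS_f$. Elkies, Kane and Kominers \cite{ekk} answered the second question by showing that minimal criterion sets may differ in size. For $\cS_f$, the smallest size and the next one can be exponentially far apart.

\begin{thm}\label{sizes}
For every $\nu\ge2$ there is a recoverable $\z$-lattice $\ell$ of rank $\nu^{O(1)}$, with two indecomposable components, such that every $\cS_\ell$-universality criterion set not containing $\ell$ has at least $2^\nu/6$ elements.
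\end{thm}

\begin{proof}
Let $T=2^{\nu-1}$, and consider the unsatisfiable formula
$$
X_0\wedge(\neg X_0\vee X_1)\wedge\dots\wedge(\neg X_{T-2}\vee X_{T-1})\wedge\neg X_{T-1}.
$$
After repeating literals so that each clause has three, it is described by a circuit of size $\nu^{O(1)}$. Form $\Phi$ as in Lemma \ref{convert}. Then $\ell=\ell_\Phi$ has rank $\nu^{O(1)}$, and it is recoverable by Theorem \ref{equivalence}.

Take fewer than $T/3$ proper sublattices of $\ell$, and enlarge each to a sublattice of prime index. The set $\cV$ of Proposition \ref{sufficient} then contains no copy of some $X_t$. Make all copies of $X_i$ true for $i<t$ and false for $i>t$. This satisfies every clause of $\Phi$ that involves no copy of $X_t$. Hence some $\z$-lattice represents the given sublattices but not $\ell$, and they do not form a criterion set.
\end{proof}

\begin{rmk}
The algorithm of Theorem \ref{finite} is much slower than the lower bound in Corollary \ref{time}, and we have not determined the exact complexity of the problem. In particular, we do not know whether the exponent $5^n$ in the bound for the index can be replaced by a polynomial in $n$.
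\end{rmk}

\end{document}
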